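\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\renewcommand{\O}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\QT}{\mathcal{QT}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dev}{dev}
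\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Grafted surfaces lie at bounded distance\\ from half-translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grafting a hyperbolic surface of genus $g\ge2$ along a measured lamination produces a metric that is partly hyperbolic and partly flat. Monti proved that half-translation surfaces are rescaled limits of such metrics, with an error depending on a lower bound for the injectivity radius. We compare the two families with no rescaling and no such bound. Every grafted surface is within Gromov--Hausdorff distance $O(g)$ of a half-translation surface, every half-translation surface is within $O(g\log g)$ of a grafted one, and the two families stay a positive distance apart. We also bound the distortion of the deflation map in terms of the genus and the short curves, optimally up to an absolute factor. As an application we prove Monti's conjecture on pointed limits of area-normalized grafted surfaces.
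\end{abstract}

\tableofcontents

\section*{Introduction}

We compare two families of non-positively curved metrics on a closed oriented surface $S$ of genus $g\ge2$. The first consists of the half-translation surfaces, that is, the flat cone metrics of non-zero holomorphic quadratic differentials. The marked ones form a space $\QT(S)$, which is a cone under rescaling. The second family comes from complex projective structures.

\paragraph{Grafting}
By a theorem of Thurston, each point of the space $\PT(S)$ of marked projective structures is the grafting $\Gr(X,\lambda)$ of a unique hyperbolic surface $X\in\T(S)$ along a unique, possibly zero, measured lamination $\lambda$. It carries the Thurston metric, in which the leaves of $\lambda$ are thickened to a flat region of area $\ell_X(\lambda)$. For $\lambda\neq0$, collapsing the hyperbolic region gives the half-translation surface $\O(X,\lambda)$ of Calderon and Farre \cite{CF21,CF24}. This collapse is called deflation.

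Monti \cite{Mon24} showed that $\PT(S)$ is asymptotic to the cone of half-translation surfaces, in the sense that each of these is a limit of rescaled grafted surfaces. This gives a bordification of $\PT(S)$. It rests on the following estimate \cite[Theorem 6.1]{Mon24}. Rescale $\Gr(X,\lambda)$ and $\O(X,\lambda)$ by $\ell_X(\lambda)^{-1/2}$. If $\ell_X(\lambda)>1$ and the rescaled flat surface has injectivity radius greater than $\epsilon$, then the Gromov--Hausdorff distance between them satisfies
\begin{equation}\label{eq:monti}
d_{GH}\le C(\epsilon,g)\,\ell_X(\lambda)^{-1/2}.
\end{equation}
The constant obtained there is at least of order $g^2/\epsilon$. For degenerating sequences, Monti conjectured that pointed limits of area-normalized grafted surfaces come in only two kinds: finitely grafted nodal hyperbolic surfaces, and pointed limits of half-translation surfaces.

Large graftings have also been compared with flat surfaces in the Teichm\"uller metric, by Choi, Dumas and Rafi \cite{CDR}, Gupta \cite{Gup} and Baba \cite{Bab}. Those results concern conformal structures along grafting rays. Monti's thesis \cite{Mon25} is devoted to a compactification of the moduli space of grafted surfaces. We have seen only its front matter, so our comparisons refer to \cite{Mon24}, and we cannot exclude an overlap with the qualitative Theorem \ref{C} below. Theorems \ref{A} and \ref{B} give information of a different kind from a compactification: they bound the error before any rescaling, on the whole space.

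\paragraph{Main results}
The \emph{distortion} of a map $f$ between metric spaces is
\[
\dis f=\sup_{x,y}|d(f(x),f(y))-d(x,y)|.
\]
A \emph{marked map} is a continuous map between marked surfaces that respects the markings up to homotopy. It has degree one and so is onto. Hence its source and target are within Gromov--Hausdorff distance $\frac12\dis f$. Grafted surfaces are not rescaled unless we say so, and all closed surfaces have genus $g$. The letter $C$ denotes absolute constants.

\begin{maintheorem}\label{A}
Grafted surfaces and half-translation surfaces are related as follows.
\begin{enumerate}[(i)]
\item For every $Z\in\PT(S)$ there are $q\in\QT(S)$ and a marked map $F:Z\to q$ with
\[
\dis F\le Cg,\qquad |\Area(Z)-\Area(q)|\le4\pi g.
\]
\item For every $q\in\QT(S)$ there are $Z\in\PT(S)$ and a marked map $F:Z\to q$ with $\dis F\le Cg\log g$.
\item There is $c_g>0$ such that $d_{GH}(Z,q)\ge c_g$ for all $Z\in\PT(S)$ and $q\in\QT(S)$.
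\end{enumerate}
\end{maintheorem}

Thus $\PT(S)$ and the flat cone are at finite Hausdorff distance in the Gromov--Hausdorff space. Applying (ii) to large multiples of $q$ recovers the approximation behind Monti's bordification, now uniformly in $q$. By (i) and (iii), if $Z$ is any grafted surface and $A$ is its area, then the distance from the area-normalization of $Z$ to the flat cone lies between $c_gA^{-1/2}$ and $CgA^{-1/2}$. Part (iii) also shows that the exponent in \eqref{eq:monti} is optimal.

In (i) one cannot take $q=\O(X,\lambda)$. The obstruction is measured by
\[
\Lambda(Z)=\sum_\gamma\log^+\frac1{\ell_Z(\gamma)},
\]
where $\gamma$ runs over the primitive unoriented free homotopy classes and $\ell_Z(\gamma)$ is the least length in the class. At most $3g-3$ terms are non-zero.

\begin{maintheorem}\label{B}
For every $Z=\Gr(X,\lambda)$ with $\lambda\ne0$ there is a $1$-Lipschitz marked map $\D:Z\to\O(X,\lambda)$, equal to the deflation when $\lambda$ is a weighted multicurve, such that
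\[
\dis\D\le C\,(g+\Lambda(Z)).
\]
Conversely, for every $g\geq 2$ and $L\ge0$ there is such a $Z$ with $\Lambda(Z)=L$ and $d_{GH}(Z,\O(X,\lambda))\ge(g+L)/8$.
\end{maintheorem}

In the setting of \eqref{eq:monti}, all essential loops of $Z$ have length at least $2\epsilon\sqrt{\ell_X(\lambda)}$. So $C(\epsilon,g)$ can be replaced by
\[
Cg\Big(1+\log^+\frac1{\epsilon\sqrt{\ell_X(\lambda)}}\Big),
\]
which does not depend on $\epsilon$ once $\ell_X(\lambda)\ge\epsilon^{-2}$.

Because Theorem \ref{A} is uniform, it applies to degenerating sequences.

\begin{maintheorem}\label{C}
Let $M$ be a pointed Gromov--Hausdorff limit of area-normalized grafted surfaces $\Gr(X_n,\lambda_n)$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $M$ is a pointed limit of unit-area half-translation surfaces.
\item Up to scale, $M$ is a component of the smooth part of a possibly nodal Riemann surface, with the Thurston metric of a projective structure. This metric is complete and has finite area.
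\end{enumerate}
The limits of sequences with $\ell_X{}_{\!n}(\lambda_n)\to\infty$ are exactly the spaces in (a).
\end{maintheorem}

This is Monti's conjecture. The term ``finitely grafted nodal hyperbolic surface'' is not defined in \cite{Mon24}. We take (b) as its meaning, so that finiteness of the grafting is finiteness of the area.

\paragraph{Future directions}
We do not know the optimal dependence on $g$ in Theorem \ref{A}. Nor do we know whether the surface $q$ in part (i) can be chosen to vary continuously with $Z$.

\paragraph{Outline of the paper}
Section \ref{s:pre} collects standard facts, and Section \ref{s:ortho} describes the deflation map and its fibres. In Section \ref{s:defl} we localize an area argument of Monti and prove Theorem \ref{B}. In Section \ref{s:thin} we show that the logarithmic loss occurs inside flat cylinders and can be repaired by lengthening them, which gives Theorem \ref{A}(i). Section \ref{s:infl} proves Theorem \ref{A}(ii) by first removing the short saddle connections of a flat surface. Section \ref{s:lim} contains the proofs of Theorems \ref{A}(iii) and \ref{C}.

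\section{Preface}\label{s:pre}

This section fixes notation and lists the known facts that we use. Universal covers are marked with a tilde. Lifted maps and measures keep their names.

\subsection{Grafted surfaces}
We refer to \cite{KP}, \cite[Section 4]{Dum} and \cite[Sections 2 and 3]{Mon24}. The surface $Z=\Gr(X,\lambda)$ has area $4\pi(g-1)+\ell_X(\lambda)$. Its metric is continuous in $(X,\lambda)$: convergent data give surfaces related to the limit by marked homeomorphisms whose bilipschitz constants tend to $1$. The collapsing map $\kappa:Z\to X$ is marked and $1$-Lipschitz, and over $X\setminus\lambda$ it is a bijective local isometry.

Weighted multicurves are dense among measured laminations. If $\lambda$ is one, then $Z$ is obtained by replacing each curve by a closed flat cylinder whose height is the weight. We write $H$ for the complement of the cylinders and set
\[
\mu(U)=\Area(U\cap H),\qquad\text{so that}\quad \mu(Z)=4\pi(g-1).
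\]
The metric is conformal and $C^{1,1}$. By the gluing theorems, its curvature is between $-1$ and $0$ in the comparison sense. Volume comparison \cite{BBI} gives, for balls in $\tilde Z$,
\begin{equation}\label{eq:vol}
\pi\rho^2\le\Area B(z,\rho)\le2\pi(\cosh\rho-1).
\end{equation}

\subsection{Short curves}
We use the following forms of the collar lemma \cite[Chapter 4]{Bus}. The elements of $\pi_1(X)$ that move a given point of $\H^2$ by at most $1$ lie in one cyclic group. The primitive closed geodesics of length at most $1$ are simple and pairwise disjoint, so there are at most $3g-3$ of them. Such a geodesic, of length $\ell$, has a collar of total width $2\arsinh(1/\sinh(\ell/2))$, and these collars are disjoint. Since $\kappa$ is $1$-Lipschitz, the first statement and the bound $3g-3$ hold for $Z$ too. In particular $\Lambda$ is continuous on $\PT(S)$.

For $1\ne\gamma\in\pi_1(S)$ with axis $A_\gamma\subset\H^2$, and $z\in\tilde Z$, put
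\begin{equation}\label{eq:delta}
\delta_\gamma(z)=2\sinh\frac{d(\kappa z,\gamma\kappa z)}2
=2\sinh\frac{\ell_X(\gamma)}2\,\cosh d(\kappa z,A_\gamma).
\end{equation}
The second expression shows that $\log\delta_\gamma$ is $1$-Lipschitz and that $\delta_{\gamma^j}\ge|j|\,\delta_\gamma$.

\subsection{Half-translation surfaces}
A half-translation surface $q$ has at most $4g-4$ cone points, and $\tilde q$ is CAT(0). Let $\epsilon(q)$ be the length of its shortest saddle connection. Every essential loop has length at least $\epsilon(q)$. In a stratum of unmarked surfaces, the function $\epsilon$ is continuous, and a closed set on which $1/\epsilon$ and the diameter are bounded is compact (see \cite{MS}).

If $q_n\to q$ in $\QT(S)$, there are marked homeomorphisms $q_n\to q$ whose distortion tends to $0$. Indeed, the metrics converge uniformly outside arbitrarily small discs around the zeros of $q$, and these discs have uniformly small diameter.

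\section{Orthogeodesic foliation}\label{s:ortho}

We recall the map $\O$, and then describe the fibres of the deflation for weighted multicurves. Let $\ML(S)$ be the space of non-zero measured laminations.

\begin{theorem}[{\cite[Theorem D]{CF21}, \cite[Theorem A]{CF24}}]\label{th:CF}
The map $\O:\T(S)\times\ML(S)\to\QT(S)$ is a bijection, and $\O(X,\lambda)$ has area $\ell_X(\lambda)$. If $\lambda_n\to\lambda$ in measure and the supports converge to that of $\lambda$ in the Hausdorff topology, then $\O(X,\lambda_n)\to\O(X,\lambda)$.
\end{theorem}

Every $\lambda\in\ML(S)$ is a limit of weighted multicurves in this double sense \cite[Section 5]{Mon24}. Until further notice $\lambda$ is a non-zero weighted multicurve, $Z=\Gr(X,\lambda)$ and $q=\O(X,\lambda)$.

\subsection{The fibres of the deflation}
The closure $P$ of a component of $\tilde H\subset\tilde Z$ is isometric to a convex subset of $\H^2$ bounded by pairwise ultraparallel geodesics, its \emph{sides}. For $p\in\partial P$, the \emph{leg} at $p$ is the segment of points of $P$ having $p$ as a nearest point of $\partial P$. Let $h(p)<\infty$ be its length. The legs cover $P$, and two legs can meet only at their common far end, the \emph{tip}. They make up the leaves of the orthogeodesic foliation of $P$.

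The deflation $\D:Z\to q$ collapses every leg to a point. It is marked and $1$-Lipschitz, and maps the open flat cylinders isometrically to the horizontal cylinders of $q$ \cite[Sections 5 and 6]{Mon24}. The complement of the latter is a finite graph $G$ of horizontal saddle connections. The fibre over a point of $G$ is the union of the legs with a given tip. There are two of them over a regular point, and at least three over a cone point. Each side maps isometrically to a horizontal geodesic line of $\tilde q$.

Let $l,l'$ be two sides of $P$, at distance $a>0$. Parametrize them by arc length from their common perpendicular, so that the reflection exchanging them takes $l(s)$ to $l'(s)$. Define
\[
\tau_{l,l'}(l(s))=\tanh(a/2)\cosh s.
\]

\begin{lemma}\label{l:legs}
With this notation:
\begin{enumerate}[(i)]
\item $|s-s'|\le d(l(s),l'(s'))$, and $\tau_{l,l'}(p)\le\frac12\sinh d(p,l')$ for $p\in l$;
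\item $\log\tanh h$ is $1$-Lipschitz along $l$;
\item if $\tau=\tau_{l,l'}(l(s))\le1/10$, the fibre of $\D$ through $l(s)$ consists exactly of the legs at $l(s)$ and $l'(s)$, each of length $\artanh\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the quadrilateral formulas \cite[Section 2.3]{Bus}
\begin{align*}
\cosh d(l(s),l'(s'))&=\cosh a\cosh s\cosh s'-\sinh s\sinh s',\\
\sinh d(l(s),l')&=\sinh a\cosh s.
\end{align*}
In Fermi coordinates $(s,y)$ along $l$, the bisector of $l$ and $l'$ has equation $\tanh y=\tanh(a/2)\cosh s$. Hence $\tanh h=\inf_{l'}\tau_{l,l'}$ on $l$. Each $\log\tau_{l,l'}$ is $1$-Lipschitz, which gives (ii).

No point of $P$ is at distance less than $\artanh\frac12$ from three sides. Otherwise the three disjoint half-planes behind these sides would each subtend an angle greater than $2\pi/3$. In case (iii), the tip of the leg at $l(s)$ lies between $l(s)$ and the bisector. So it is within $2\artanh\tau<\artanh\frac12$ of both $l$ and $l'$. It has a nearest side other than $l$, and only $l'$ is possible. The tip is therefore on the bisector, and (iii) follows.
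\end{proof}

\subsection{Pull-back paths}
A non-horizontal straight segment of $q$ without cone points crosses $G$ finitely many times. Its preimage under $\D$ is an arc, obtained by inserting two legs at each crossing.

\begin{definition}
An arc of $Z$ or $\tilde Z$ is \emph{transverse} if its interior lies in a leg, or in the preimage of a non-horizontal straight segment without cone points.
\end{definition}

The next construction is that of \cite[Section 6]{Mon24}.

\begin{lemma}\label{l:pull}
Let $\alpha$ be an embedded, possibly constant, geodesic arc of $q$ from $\D x$ to $\D y$, with $m$ cone points in its interior. There is a path $\beta\subset\D^{-1}(\alpha)$ from $x$ to $y$ made of at most $3m+5$ arcs, each transverse or disjoint from $H$. The length of $\beta$ outside $H$ is $\Len\alpha$.
\end{lemma}
\begin{proof}
The cone points divide $\alpha$ into $m+1$ open straight segments. For the non-horizontal ones take the preimage. Lift the horizontal ones isometrically to the closed cylinders. Join the resulting arcs to each other, and to $x$ and $y$, inside $m+2$ fibres of $\D$. Each junction needs at most two subarcs of legs.
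\end{proof}

\section{Geometric control of deflation}\label{s:defl}

In this section we prove Theorem \ref{B}. As in \cite[Section 6]{Mon24}, length lost under deflation is charged to hyperbolic area. We do this at a fixed scale in the universal cover, where no injectivity radius is needed, and only for a well-separated family of subarcs of the pull-back path. Fix $r=1/8$.

\subsection{The local estimate}

\begin{lemma}\label{l:local}
If $\sigma\subset\tilde Z$ is a transverse arc of length $r$ starting at $z$, then
\[
\Len(\sigma\cap\tilde H)\le r^{-1}\mu(B(z,4r)).
\]
\end{lemma}
\begin{proof}
Suppose that a point of $\sigma$ is at distance at least $r$ from the flat part. Then $B(z,4r)$ contains a hyperbolic disc of radius $r$, whose area exceeds $r^2$, and we are done.

Now suppose there is no such point. For each side $l$, the arc $\sigma$ runs along at most one leg based on $l$, because a non-horizontal segment meets the geodesic $\D(l)$ at most once. If there is such a leg, let $l(0)$ be its foot and let $b_l<r$ be the greatest height that $\sigma$ reaches on it. Then $\Len(\sigma\cap\tilde H)\le\sum_l b_l$. By Lemma \ref{l:legs}(ii), for $|s|\le r$,
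\[
\tanh h(l(s))\ge e^{-r}\tanh b_l\ge\tanh(b_l/2).
\]
So the Fermi rectangle $R_l=\{|s|<r,\ 0<y<b_l/2\}$ consists of interior points of legs based on $l$. These rectangles are therefore pairwise disjoint subsets of $\tilde H$. They lie in $B(z,4r)$, and $\Area R_l=2r\sinh(b_l/2)\ge rb_l$. Summing over $l$ finishes the proof.
\end{proof}

\subsection{From local to global}
For $z\in Z$ with a lift $\tilde z$, let
\[
N(z)=\#\{\gamma\in\pi_1(S): d(\tilde z,\gamma\tilde z)\le1\}.
\]

\begin{lemma}\label{l:cover}
Let $\beta$ be a path in $Z$ from $x$ to $y$ made of $k$ rectifiable arcs. Select some of these arcs, all transverse. Let $e$ be the total length of the selected arcs inside $H$, and let $U$ be the $\frac12$-neighbourhood of their union. Then
\[
d_Z(x,y)\le\Len\beta-e+kr+800\int_UN\,d\mu.
\]
\end{lemma}
\begin{proof}
Parametrize $\beta$ by arc length. Let $E$ be the set of times at which it traverses a selected arc and lies in $H$, so that $|E|=e$. Put $t_0=0$. As long as $z_i=\beta(t_i)$ is at distance greater than $r$ from $y$, let $t_{i+1}$ be the \emph{last} time at which $\beta$ is at distance $r$ from $z_i$. Then $t_{i+1}\ge t_i+r$, so the process stops at some index $J$. The points $z_i$ are at mutual distances at least $r$, and $d(x,y)\le(J+1)r$.

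The intervals $I_i=(t_i,t_i+r)$, $i<J$, are disjoint. Hence
\[
Jr\le\Len\beta-e+\sum_{i<J}|E\cap I_i|.
\]
At most $k-1$ of them contain a junction of two arcs, and each of these contributes at most $r$ to the sum. Any other $I_i$ that meets $E$ parametrizes part of a selected arc. A ball of radius $4r=\frac12$ in $\tilde Z$ contains at most $N(z)$ lifts of a point $z$. So for these indices Lemma \ref{l:local} gives
\[
|E\cap I_i|\le8\int_{B(z_i,1/2)}N\,d\mu,\qquad B(z_i,\tfrac12)\subset U.
\]
If a point lies in $m$ of the balls $B(z_i,\frac12)$, then some ball of radius $9/16$ in $\tilde Z$ contains $m$ disjoint balls of radius $1/16$. By \eqref{eq:vol}, $m\le512(\cosh\frac9{16}-1)<100$. Summing over $i$ proves the lemma.
\end{proof}

The integral is estimated by unfolding, as in the Selberg trace formula.

\begin{lemma}\label{l:unfold}
$\displaystyle\int_ZN\,d\mu\le26g+5\Lambda(Z)$.
\end{lemma}
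\begin{proof}
Choose a representative $\gamma\in\pi_1(S)$ of each primitive unoriented class. Every non-trivial element is conjugate to a unique $\gamma^j$ with $j\neq0$, whose centralizer is $\langle\gamma\rangle$. Therefore
\[
\int_ZN\,d\mu=\mu(Z)+\sum_\gamma\sum_{j\ne0}\mu\big(\{z\in\tilde Z:d(z,\gamma^jz)\le1\}/\langle\gamma\rangle\big).
\]
The set indexed by $(\gamma,j)$ is empty unless $|j|\,\ell_Z(\gamma)\le1$. Write $\ell=\ell_X(\gamma)$. By \eqref{eq:delta}, $\kappa$ maps this set into the closed $R$-neighbourhood of $A_\gamma$, where $\cosh R=\sinh\frac12/\sinh\frac{|j|\ell}2$. Since $\kappa$ is injective and preserves area on $\tilde H$, the corresponding term is at most
\[
2\ell\sinh R\le\frac{4\sinh\frac12}{|j|}\le\frac{2.1}{|j|}.
\]
Thus each of the at most $3g-3$ classes with $\ell_Z(\gamma)\le1$ contributes at most $4.2\,(1+\log(1/\ell_Z(\gamma)))$. Adding $\mu(Z)=4\pi(g-1)$ gives the bound.
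\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Multicurves.} Given $x,y\in Z$, apply Lemma \ref{l:pull} to a minimizing geodesic from $\D x$ to $\D y$. We get a path made of at most $12g$ arcs. Select all the transverse ones. Lemmas \ref{l:cover} and \ref{l:unfold} give
\[
d_q(\D x,\D y)\le d_Z(x,y)\le d_q(\D x,\D y)+C(g+\Lambda(Z)).
\]

\emph{General laminations.} Choose weighted multicurves $\lambda_n\to\lambda$ as in Theorem \ref{th:CF}. Compose their deflations with marked homeomorphisms $Z\to\Gr(X,\lambda_n)$ and $\O(X,\lambda_n)\to\O(X,\lambda)$ whose distortion tends to $0$. As $\Lambda$ is continuous, the resulting marked maps $f_n$ satisfy, uniformly in $x$ and $y$,
\[
d(x,y)-C(g+\Lambda(Z))-o(1)\le d(f_nx,f_ny)\le d(x,y)+o(1).
\]
By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a $1$-Lipschitz map $\D$ with the required distortion. It is marked because uniformly close maps are homotopic.

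\emph{Sharpness.} Take disjoint separating curves $\gamma_1,\dots,\gamma_{g-1}$ that cut $S$ into a chain of $g$ pieces of genus one. Complete them to a pants decomposition. Choose $X$ so that $\gamma_i$ has length $\epsilon_i\le1$, with $\sum\log(1/\epsilon_i)=L$, and the other pants curves have length $1$. Let $\lambda$ be one of these other curves, with weight $1$. All remaining primitive geodesics are longer than $1$, so $\Lambda(Z)=L$.

The collar of $\gamma_i$ has width at least $2+2\log(1/\epsilon_i)$. Hence $\diam Z\ge\diam X\ge2(g-1+L)$. The surface $\O(X,\lambda)$ is a quotient of a cylinder of height and circumference $1$, so its diameter is at most $3/2$. The Gromov--Hausdorff distance is at least half the difference of the diameters, which is at least $g+L-\frac74\ge(g+L)/8$.
\end{proof}

\section{Deflation of the thin part}\label{s:thin}

We now prove Theorem \ref{A}(i). Call a primitive $\gamma\in\pi_1(S)$ \emph{short} if $\ell_Z(\gamma)\le1/100$. Until the last proof of the section, we assume that $\lambda$ is a non-zero weighted multicurve with $i(\lambda,\gamma)>0$ for every short $\gamma$.

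\subsection{Construction of the tubes}

\begin{proposition}\label{p:tubes}
To each short $\gamma$ one can assign a closed $\gamma$-invariant set $\tilde T_\gamma\subset\tilde Z$ with the following properties.
\begin{enumerate}[(i)]
\item $\tilde T_\gamma$ is the preimage under $\D$ of a closed Euclidean band in $\tilde q$, free of cone points, along which $\gamma$ translates. The preimage of each line of the band is a $\gamma$-invariant curve whose length modulo $\gamma$ is less than $1/4$.
\item The interior of $\tilde T_\gamma$ contains $\{\delta_\gamma\le1/50\}$.
\item The sets $\tilde T_\gamma$ project to at most $3g-3$ disjoint embedded closed annuli in $Z$. Their images in $q$ are disjoint embedded flat cylinders.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{A model plane.} Let $(l_j)_{j\in\Z}$ be the leaves of $\tilde\lambda$ that cross $A_\gamma$, in order, all oriented towards the same side of $A_\gamma$. Then $\gamma l_j=l_{j+m}$ for some $m\ge1$. Consecutive leaves are sides of a common complementary region, and the reflection exchanging them respects their orientations. Choose arc length coordinates $s$ on the leaves that are matched by these reflections.

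Glue the flat strips $\kappa^{-1}(l_j)$ in order, matching the coordinate $s$. The result is a Euclidean plane with coordinates $(s,y)$, on which $\gamma$ acts by a translation $v=(v_1,v_2)$. We have
\[
0<v_2=i(\lambda,\gamma)\le\ell_Z(\gamma)\le\tfrac1{100},\qquad |v_1|\le\ell_X(\gamma)\le\tfrac1{100}.
\]
The bound on $v_1$ comes from Lemma \ref{l:legs}(i), applied to consecutive points $l_j\cap A_\gamma$.

The function $t=s-v_1y/v_2$ is $\gamma$-invariant. On the seam between the strips $j$ and $j+1$, write $\tau_{l_j,l_{j+1}}$ as a function $\tau_j(t)$. It is a positive multiple of a translate of $\cosh$, and $\tau_{j+m}=\tau_j$. Put
\[
u=\tau_0+\dots+\tau_{m-1}.
\]
This function is strictly convex and proper. We claim that for $z$ in any of the strips,
\begin{equation}\label{eq:claim}
\delta_\gamma(z)\le\tfrac1{10}\quad\Longrightarrow\quad u(t(z))<\tfrac1{10}.
\end{equation}
After shifting the indices, $p_0=\kappa z$ lies on $l_0$. The segment from $p_0$ to $p_m=\gamma p_0$ meets $l_j$ at a point $p_j$, for $0\le j\le m$. The numbers $d_j=d(p_j,p_{j+1})$ have sum at most $1/10$. Consider the point of the $j$-th seam that lies over $p_j$, where $0\le j<m$. By Lemma \ref{l:legs}(i), its $t$-coordinate is within $\frac1{10}+|v_1|$ of $t(z)$, and $\tau_j\le\frac12\sinh d_j$ there. Since $\log\tau_j$ is $1$-Lipschitz,
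\[
u(t(z))\le\tfrac12e^{0.11}\sum_j\sinh d_j\le\tfrac12e^{0.11}\sinh\tfrac1{10}<\tfrac1{10}.
\]
This proves \eqref{eq:claim}.

\emph{Proof of (i).} Over $A_\gamma$ we have $\delta_\gamma<1/50$. So \eqref{eq:claim} shows that $I=\{u\le1/10\}$ is a non-degenerate compact interval. By Lemma \ref{l:legs}(iii), on the band $\{t\in I\}$ our gluings are exactly those made by $\D$, and they take place at regular points. The band thus maps to $\tilde q$ by a local isometry. This is an embedding, as the band is convex and $\tilde q$ is CAT(0).

Let $\tilde T_\gamma$ be the preimage of the embedded band. It is a topological strip, made alternately of flat parallelograms and of regions swept out by pairs of legs. The preimage of the line with coordinate $t$ has length, modulo $\gamma$,
\[
|v|+2\sum_{j=0}^{m-1}\artanh\tau_j(t)\le\tfrac{\sqrt2}{100}+2\artanh\tfrac1{10}<\tfrac14.
\]

\emph{Proof of (ii).} On the two boundary curves of $\tilde T_\gamma$ we have $u=1/10$. By \eqref{eq:claim}, $\delta_\gamma>1/10$ at their points in the flat strips. Every point of these curves is within $1/4$ of such a point, so $\delta_\gamma>e^{-1/4}/10>1/50$ along them. The set $\{\delta_\gamma\le1/50\}$ is connected, being the preimage of a convex set under the proper map $\kappa$, whose fibres are connected. It meets $\tilde T_\gamma$ and misses its boundary, so it lies in the interior.

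\emph{Proof of (iii).} By (i), $\gamma$ moves every point of $\tilde T_\gamma$ by less than $1/4$. By the collar lemma, $\tilde T_\gamma$ and $\tilde T_{\gamma'}$ are disjoint unless $\gamma'=\gamma^{\pm1}$. The construction also gives $\tilde T_{\gamma^{-1}}=\tilde T_\gamma$ and $\eta\tilde T_\gamma=\tilde T_{\eta\gamma\eta^{-1}}$. So the annuli $\tilde T_\gamma/\langle\gamma\rangle$ embed disjointly in $Z$. They are unions of fibres of $\D$, so the same holds for their images in $q$.
\end{proof}

We call these annuli the \emph{tubes} of $Z$. Away from them the function $N$ is bounded.

\begin{lemma}\label{l:N}
If $z$ is within distance $1/2$ of a point that is not interior to a tube, then $N(z)\le201$.
\end{lemma}
\begin{proof}
The elements that move a lift $\tilde z$ by at most $1$ are powers $\gamma^j$ of one primitive element. If $\gamma$ is not short, then $|j|\le1/\ell_Z(\gamma)<100$. If $\gamma$ is short, Proposition \ref{p:tubes}(ii) gives $\delta_\gamma(\tilde z)\ge e^{-1/2}/50$. Since $|j|\,\delta_\gamma(\tilde z)\le\delta_{\gamma^j}(\tilde z)\le2\sinh\frac12$, again $|j|<100$.
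\end{proof}

\subsection{Lengthening the cylinders}
Let $T$ be a tube, with intrinsic distance $d_T$ and boundary curves $\partial_0T$ and $\partial_1T$. Write $\D(T)=\R/c\Z\times[0,a]$, with $\D(\partial_0T)$ at height $0$, and let $\theta$ be the first coordinate. Note that $c<1/4$. Put
\[
b=d_T(\partial_0T,\partial_1T)\ge a,\qquad f(z)=\min\{b,\,d_T(z,\partial_0T)\}.
\]

\begin{definition}
Let $q^\sharp$ be the half-translation surface obtained from $q$ by replacing each cylinder $\D(T)$ with $T^\sharp=\R/c\Z\times[0,b]$, keeping the boundary gluings. Define $F:Z\to q^\sharp$ by $F=\D$ outside the tubes and $F(z)=(\theta(\D z),f(z))$ on $T$.
\end{definition}

The map $F$ is continuous. Linear interpolation of the second coordinate gives a homotopy from $F$ to $\D$ followed by the stretching homeomorphism $q\to q^\sharp$. We mark $q^\sharp$ by this homeomorphism. Then $F$ is marked, hence onto, and $F^{-1}(T^\sharp)=T$.

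Let $\omega$ be a shortest path in $T$ from $\partial_0T$ to $\partial_1T$. It is parametrized with unit speed by $f$. Each point of $T$ lies on a loop of length less than $1/4$ that meets $\omega$, so it is within $1/8$ of $\omega$. It follows that for $z,z'\in T$,
\begin{equation}\label{eq:tube}
|f(z)-f(z')|\le d_T(z,z')\le|f(z)-f(z')|+\tfrac12.
\end{equation}
The same bounds clearly hold for $d_{T^\sharp}(Fz,Fz')$. So these two distances differ by at most $1/2$.

\begin{lemma}\label{l:area}
$\ell_X(\lambda)\le\Area(q^\sharp)\le\Area(Z)$.
\end{lemma}
\begin{proof}
It suffices to show $cb\le ca+\mu(T)$ for each tube. If the segments $\{\theta\}\times[0,a]$ are horizontal, they lift isometrically and $b=a$. Otherwise the preimage of each is a path across $T$. Its length is $a$, plus $2h$ for every crossing with $G$, and is at least $b$. Integrate over $\theta$. Since $|d\theta|\le ds$ along $G$,
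\[
cb\le ca+\int_{G\cap\D(T)}2h\,ds\le ca+\int_{G\cap\D(T)}2\sinh h\,ds=ca+\mu(T).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:disF}
$\dis F\le Cg$.
\end{lemma}
\begin{proof}
Call the boundary curves of the annuli $T$, or $T^\sharp$, \emph{rims}. Each of $Z$ and $q^\sharp$ has at most $6g-6$ rims. Given a path in either surface, follow it until it first touches a rim, jump to the last time it touches that rim, and repeat. No rim is used twice, so we retain at most $6g$ subpaths, which we call \emph{steps}. A step is \emph{inner} if it lies in one of the closed annuli. Otherwise its interior misses all of them, and it is \emph{outer}. Each step but the last ends on the rim where the next one begins. If the path starts or ends on a rim, the corresponding step is constant and inner.

Fix $x,y\in Z$, and first decompose a minimizing geodesic from $x$ to $y$. On outer steps $F=\D$ does not increase length. For an inner step, the images of the endpoints are at distance at most its length plus $1/2$. Each jump costs at most $1/2$ in $q^\sharp$. Thus
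\[
d(Fx,Fy)\le d(x,y)+6g.
\]

Next decompose a minimizing geodesic $\alpha$ from $Fx$ to $Fy$. For an inner step, choose preimages of its endpoints under $F$ and join them by a shortest path in the tube. This adds at most $1/2$ to the length. An outer step is an embedded geodesic arc of $q$. Pull it back by Lemma \ref{l:pull}; the result misses the interiors of the tubes. We make these choices so that the first path starts at $x$ and the last ends at $y$.

At a jump, the two endpoints lie in the same tube and have the same value of $f$. By \eqref{eq:tube} we can join them by a path of length at most $1/2$. This produces a path $\beta$ from $x$ to $y$. Since $\alpha$ visits each cone point at most once, $\beta$ is made of at most $48g$ arcs.

Apply Lemma \ref{l:cover}, selecting the transverse arcs that come from outer steps. Then $\Len\beta-e\le\Len\alpha+6g$, and $N\le201$ on $U$ by Lemma \ref{l:N}. Therefore
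\[
d(x,y)\le d(Fx,Fy)+12g+800\cdot201\cdot4\pi(g-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Let $Z=\Gr(X,\lambda)$ be arbitrary, with $\lambda=0$ allowed. The measured laminations that cross each of the finitely many primitive geodesics of $X$ of length at most $1$ form an open dense set. Choose a non-zero weighted multicurve $\lambda'$ in this set, close to $\lambda$, and put $Z'=\Gr(X,\lambda')$. By continuity we may assume that $|\Area Z-\Area Z'|\le1$ and that there is a marked map $Z\to Z'$ of distortion at most $1$. Since $\ell_X\le\ell_{Z'}$, the surface $Z'$ satisfies the assumption of this section. Now apply Lemmas \ref{l:area} and \ref{l:disF} to $Z'$.
\end{proof}

\section{Inflation}\label{s:infl}

Monti calls $\Gr(\O^{-1}(q))$ the inflation of $q$. By Theorem \ref{B} it is close to $q$ when $q$ has no very short loop. To prove Theorem \ref{A}(ii), we reach this situation by a deformation of bounded distortion. Deformations that lengthen the shortest saddle connections are a familiar tool, see for instance \cite{BG}. What we need is a bound on their Gromov--Hausdorff speed that depends only on the genus.

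\begin{lemma}\label{l:open}
Let $K=16000g^2$. For every half-translation surface $q$ and all sufficiently small $t>0$, there are a surface $q_t$ in the same stratum and an orientation-preserving homeomorphism $\Phi_t:q\to q_t$ with
\[
\epsilon(q_t)=\epsilon(q)+t,\qquad\dis\Phi_t\le Kt.
\]
\end{lemma}
\begin{proof}
\emph{A triangulation.} Consider the Voronoi decomposition of $q$ with respect to its cone points \cite[Section 4]{MS}. It is dual to the Delaunay decomposition, so it has at most $6g-6+3(4g-4)\le18g$ edges. Join each Voronoi vertex to the set of cone points by all the shortest paths, which we call \emph{spokes}. There are at most $36g$ spokes. They cut $q$ into Euclidean kites, one for each Voronoi edge, having that edge as a diagonal.

Write $\epsilon=\epsilon(q)$, and let $E_0$ be the set of saddle connections of length $\epsilon$. In $\tilde q$, the cone points nearest to the midpoint of such a saddle connection are exactly its two ends, since distinct cone points are at least $\epsilon$ apart. So each element of $E_0$ is the second diagonal of a convex kite, and $|E_0|\le18g$. Cut these kites along the elements of $E_0$, and the other kites along their Voronoi edges. This triangulates $q$.

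Choose a holonomy vector $z_e\in\mathbb C$ for each edge $e$. Each triangle gives a closing equation $\pm z_{e_1}\pm z_{e_2}\pm z_{e_3}=0$. Every nearby solution of these equations defines a half-translation surface with the same cone angles.

\emph{A bounded direction.} We claim that there is a solution $\dot z$ with
\begin{equation}\label{eq:dot}
\dot z_e=z_e/\epsilon\quad\text{for }e\in E_0,\qquad|\dot z_e|\le72g\quad\text{for all }e.
\end{equation}
Let $x$ be the real or the imaginary part of $z/\epsilon$. In each triangle one of the three numbers $|x_e|$ is the sum of the other two. So $|x|$ is a weight system on a train track dual to the triangulation. We use its usual decomposition into vertex cycles. The weights define a circulation on the directed graph whose nodes are the oriented branches, and a circulation is a positive combination of simple directed cycles. Hence
\[
|x|=\sum_ja_jn_j,\qquad a_j>0,
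\]
where each $n_j$ is a weight system on the same track with values in $\{0,1,2\}$.

Keep only the terms for which $n_j$ is non-zero somewhere on $E_0$. Their coefficients have sum at most $\sum_{e\in E_0}|x_e|\le18g$. The resulting weight system equals $|x|$ on $E_0$ and is at most $36g$ everywhere. Restoring the signs of $x$ turns it into a solution of the closing equations. Doing this for both parts proves \eqref{eq:dot}.

Let $q_t$ have edge vectors $z+t\dot z$, and let $\Phi_t$ be affine on each triangle. Its bilipschitz constant tends to $1$ as $t\to0$. The edges in $E_0$ have length $\epsilon+t$ in $q_t$. The distances between all other pairs of cone points of $\tilde q$ exceed $\epsilon$ by a definite amount. Hence $\epsilon(q_t)=\epsilon+t$ for small $t$.

\emph{The distortion.} A spoke is minimizing and has no cone point in its interior. So each of its two halves is the \emph{unique} minimizing path between its endpoints. Indeed, a second one, joined to the other half, would give a minimizing path with a corner at a regular point. Paths with the same endpoints in other homotopy classes are thus longer by a definite amount. The images of the half-spokes in $q_t$ are straight, so for small $t$ they too are uniquely minimizing.

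Consequently a minimizing geodesic of $q$ or of $q_t$ meets each of the at most $72g$ half-spokes in a connected set. The rest of the geodesic consists of at most $72g+1$ segments inside quadrilaterals, and the diagonal divides each of these into at most two parts. So the geodesic is a union of at most $220g$ segments, each contained in a triangle.

The vector of a segment in a triangle is a convex combination of the edge vectors and their negatives. By \eqref{eq:dot}, $\Phi_t$ and $\Phi_t^{-1}$ change its length by at most $72gt$. Hence $\dis\Phi_t\le220g\cdot72gt\le Kt$.
\end{proof}

\begin{proposition}\label{p:fat}
For every $q\in\QT(S)$ there are $q'\in\QT(S)$ with $\epsilon(q')\ge1/g$ and a marked homeomorphism $q'\to q$ of distortion at most $Cg$.
\end{proposition}
\begin{proof}
We may assume $\epsilon(q)<1/g$. On the unmarked stratum of $q$, let $d^*(q_1,q_2)$ be the infimum of the distortions of orientation-preserving homeomorphisms $q_1\to q_2$. It is symmetric and satisfies the triangle inequality. It is also continuous, because nearby surfaces of a stratum are related by piecewise affine maps with bilipschitz constant close to $1$. Consider
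\[
\mathcal A=\{q':\ \epsilon(q')\le1/g,\quad d^*(q,q')\le K(\epsilon(q')-\epsilon(q))\}.
\]
This set is closed and contains $q$. On it $\epsilon\ge\epsilon(q)$ and the diameter is bounded, so it is compact. Let $q'$ maximize $\epsilon$ on $\mathcal A$. If $\epsilon(q')<1/g$, Lemma \ref{l:open} would give a point of $\mathcal A$ with a larger value. So $\epsilon(q')=1/g$ and $d^*(q,q')<K/g$. Choose a homeomorphism of distortion less than $K/g$ and use it to mark $q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Take $q'$ as in Proposition \ref{p:fat}, and let $Z=\Gr(\O^{-1}(q'))$. The map $\D:Z\to q'$ of Theorem \ref{B} is $1$-Lipschitz. Hence essential loops of $Z$ have length at least $1/g$, and $\Lambda(Z)\le3g\log g$. The composition $Z\to q'\to q$ has distortion at most $Cg\log g$.
\end{proof}

\section{Limits of grafted surfaces}\label{s:lim}

It remains to show that the two families stay apart, and to classify the pointed limits.

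\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{A}(iii)]
Extend the support of $\lambda$ to a maximal geodesic lamination. Its complementary ideal triangles have inradius $\log\sqrt3>1/2$. So every grafted surface contains an embedded hyperbolic disc of radius $1/2$. On the concentric disc $B$ of radius $1/4$, the distance of the surface is the hyperbolic one. Fix $\rho=\rho(g)>0$ and $4g$ disjoint discs of radius $2\rho$ in $B$.

Suppose that $d_{GH}(Z_n,q_n)\to0$. For large $n$, the centres of these discs correspond to the centres of $4g$ disjoint balls of radius $\rho$ in $q_n$. One of them, $B(p_n,\rho)$, contains no cone point. For each $\rho'\le\rho$, the balls $B(p_n,\rho')$ converge to the hyperbolic disc of radius $\rho'$.

If the injectivity radius at $p_n$ is bounded below along a subsequence, then for small $\rho'$ these balls are Euclidean discs, a contradiction. Otherwise a non-trivial deck transformation moves a lift $\tilde p_n$ by a distance tending to $0$. In the Euclidean disc $B(\tilde p_n,\rho)$ it has the form $w\mapsto\pm w+v_n$, and the sign is $+$ because it has no fixed point. So $B(p_n,\rho/2)$ lies within $|v_n|$ of the image of its diameter orthogonal to $v_n$, a curve of length $\rho$. The limit then has Hausdorff dimension at most $1$, again a contradiction.
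\end{proof}

\subsection{Pointed limits}
Let $\Delta$ be the unit disc and $\dev:\Delta\to\mathbb{CP}^1$ a locally injective holomorphic map. Call a holomorphic map $j:\Delta\to\Delta$ \emph{admissible} if $\dev\circ j$ is the restriction of a M\"obius transformation. By definition, the Thurston metric $\rho|dw|$ of $\dev$ is given by
\[
\rho(w)=\inf\{2/|j'(0)|:\ j\text{ admissible},\ j(0)=w\}.
\]
It dominates the Poincar\'e metric, by the Schwarz lemma. The case of bounded grafting rests on the following normal family argument.

\begin{lemma}\label{l:normal}
Suppose that the Thurston densities $\rho_n$ of maps $\dev_n$ are locally uniformly bounded. After passing to a subsequence and post-composing with M\"obius transformations, $\dev_n$ converges locally uniformly to a locally injective map $\dev$. Moreover $\rho_n$ converges locally uniformly to the Thurston density $\rho$ of $\dev$.
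\end{lemma}
\begin{proof}
An admissible map for $\dev_n$ is injective, and $\dev_n$ is injective on its image. By Koebe's theorem, $\dev_n$ is therefore injective on the disc of radius $1/(4\rho_n(w))$ around $w$. By the Kraus--Nehari inequality, its Schwarzian derivative at $w$ has modulus at most $96\rho_n(w)^2$. So a subsequence of the Schwarzians converges, and the normalized maps converge with them.

Let $w_n\to w$ in $\Delta$. Almost extremal admissible maps for $\rho_n(w_n)$ have derivative at $0$ bounded away from zero. By Montel's theorem they subconverge to admissible maps for $\dev$. Hence $\rho(w)\le\liminf\rho_n(w_n)$.

Conversely, let $j$ be admissible for $\dev$, with $j(0)=w$ and $\dev\circ j=m$. Fix $a\in(0,1)$. The maps $m^{-1}\circ\dev_n\circ j$ converge to the identity. For large $n$ they have inverse branches $k_n$, defined near the closure of $a\Delta$ and converging to the identity. For suitable $\zeta_n\to0$, the map $\zeta\mapsto j(k_n(a\zeta+\zeta_n))$ is admissible for $\dev_n$ and sends $0$ to $w_n$. Thus $\limsup\rho_n(w_n)\le2/(a|j'(0)|)$. Let $a\to1$ and take the infimum over $j$.
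\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $Z_n=\Gr(X_n,\lambda_n)$ have base point $p_n$ and area $A_n$. We pass to subsequences freely.

\emph{Unbounded grafting.} Suppose $A_n\to\infty$, and take $F_n:Z_n\to q_n$ from Theorem \ref{A}(i). After rescaling both surfaces by $A_n^{-1/2}$, the distortion of $F_n$ tends to $0$ and the area of $q_n$ tends to $1$. So the area-normalizations of $(q_n,F_n(p_n))$ converge to $M$, and (a) holds.

Conversely, let $q$ have unit area, and inflate the surface obtained by multiplying its distances by $k$. For large $k$ the result has $\Lambda=0$, and its area is $k^2+4\pi(g-1)$. By Theorem \ref{B}, its area-normalization converges to $q$ as $k\to\infty$. A diagonal argument realizes every space in (a) by a sequence with $A_n\to\infty$.

\emph{Bounded grafting.} Now suppose that $A_n$ has a finite limit, so that we may omit the normalization. By continuity of grafting, we may take the $\lambda_n$ to be weighted multicurves. In any conformal coordinate the density $\rho_n$ of $Z_n$ is then $C^{1,1}$, with curvature $0$ or $-1$ almost everywhere. So $\log\rho_n$, $\rho_n$ and $\rho_n^2$ are subharmonic. Let $Y_n$ be the hyperbolic surface conformal to $Z_n$. There are two cases.

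\emph{First case: the injectivity radius of $Y_n$ at $p_n$ is bounded below.} Write $Y_n=\Delta/\Gamma_n$, with $0$ lying over $p_n$. The groups converge geometrically to a group $\Gamma$, and $\Delta/\Gamma$ is a component of the smooth part of a possibly nodal surface. A compact subset of $\Delta$ projects to $Y_n$ with bounded multiplicity, so the integral of $\rho_n^2$ over it is bounded. By subharmonicity the $\rho_n$ are locally uniformly bounded, and Lemma \ref{l:normal} applies.

The limiting Schwarzian is $\Gamma$-invariant, so $\dev$ defines a projective structure on $\Delta/\Gamma$. All the Thurston metrics dominate the Poincar\'e metric. Hence the limit metric is complete, and balls of a fixed radius around $0$ stay in a fixed compact subset of $\Delta$. It follows that $(Z_n,p_n)$ converges to $\Delta/\Gamma$ with its Thurston metric. The area is finite by Fatou's lemma, so (b) holds.

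\emph{Second case: the injectivity radius tends to $0$.} Then $p_n$ lies in the collar of a short geodesic of $Y_n$, and its hyperbolic distance from the ends tends to infinity. Conformally the collar is $\R/2\pi\Z\times(-L_n,L_n)$. Let $c_n(y)$ be the length in $Z_n$ of the circle at height $y$. It is convex, since $\rho_n$ is subharmonic, and $\int c_n^2\,dy\le2\pi A_n$ by the Cauchy--Schwarz inequality. A convex function does not decrease as one moves away from $y$ in one of the two directions. Therefore
\[
c_n(y)^2\,(L_n-|y|)\le2\pi A_n.
\]
Choose $m_n\to\infty$ so slowly that $p_n$ lies in the annulus $\{|y|\le L_n-m_n\}$, with hyperbolic distance from its ends still tending to infinity. The same is then true of the distance in $Z_n$. This annulus is foliated by circles whose lengths tend uniformly to $0$. The argument for \eqref{eq:tube} maps it onto an interval with distortion tending to $0$. Hence $M=\R$.

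Finally, $\R$ is of type (a). To see this, take a half-translation surface containing a cylinder, let the height of the cylinder tend to infinity, normalize the area, and put the base point on the middle circle.
\end{proof}

\begin{thebibliography}{Mon25}
\bibitem[Bab25]{Bab} S. Baba, \emph{Intersection of holonomy varieties of $\mathbb{CP}^1$-structures}, arXiv:2502.11322.
\bibitem[BBI01]{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A course in metric geometry}, American Mathematical Society, 2001.
\bibitem[BG21]{BG} C. Boissy and S. Geninska, \emph{Systoles in translation surfaces}, Bull. Soc. Math. France 149 (2021), 417--438.
\bibitem[Bus92]{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.
\bibitem[CDR12]{CDR} Y.-E. Choi, D. Dumas and K. Rafi, \emph{Grafting rays fellow travel Teichm\"uller geodesics}, Int. Math. Res. Not. (2012); arXiv:1003.0711.
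\bibitem[CF21]{CF21} A. Calderon and J. Farre, \emph{Shear-shape cocycles for measured laminations and ergodic theory of the earthquake flow}, preprint 2021; Geom. Topol. 28 (2024).
\bibitem[CF24]{CF24} A. Calderon and J. Farre, \emph{Continuity of the orthogeodesic foliation and ergodic theory of the earthquake flow}, arXiv preprint, 2024.
\bibitem[Dum09]{Dum} D. Dumas, \emph{Complex projective structures}, in Handbook of Teichm\"uller theory II, European Mathematical Society, 2009.
\bibitem[Gup14]{Gup} S. Gupta, \emph{Asymptoticity of grafting and Teichm\"uller rays}, Geom. Topol. 18 (2014), 2127--2188.
\bibitem[KP94]{KP} R. Kulkarni and U. Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. 216 (1994), 89--129.
\bibitem[Mon24]{Mon24} A. E. Monti, \emph{A geometric boundary for the moduli space of grafted surfaces}, arXiv:2411.04921.
\bibitem[Mon25]{Mon25} A. E. Monti, \emph{A geometric compactification of the moduli space of grafted surfaces}, doctoral thesis, Universit\"at Bonn, 2025.
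\bibitem[MS91]{MS} H. Masur and J. Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991), 455--543.
\end{thebibliography}

\end{document}
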